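\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\lcm}{lcm}

\title[Limit sets of subcontinua of a graph]{On limit sets in the hyperspace of continua of a graph: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeli\'c and Oprocha showed that, under a continuous selfmap of a topological graph, each subcontinuum is asymptotically periodic, is wandering, or is eventually mapped into the cycle of graphs of a circumferential set. We give a short self-contained proof. It also bounds, in terms of the graph alone, the period of any periodic subcontinuum containing a fixed point.
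\end{abstract}

\maketitle

\section{Introduction}

A continuous selfmap $f$ of a compact metric space $X$ moves sets as well as points. In particular, it induces a map $\tilde f$ on the hyperspace $\C(X)$ of subcontinua of $X$, and one may ask which new kinds of long-term behavior appear there.

Maps induced on hyperspaces have been studied since the work of Bauer and Sigmund~\cite{Bauer}. Fedorenko~\cite{Fedorenko} proved that, under an interval map, a subinterval containing a periodic point is asymptotically periodic. Matviichuk~\cite{Matviichuk} extended this to trees and showed that a subtree which is not asymptotically periodic has iterates with diameters tending to zero. For graphs, Jeli\'c and Oprocha first classified the recurrent subcontinua~\cite{JO1} and then obtained the following result \cite[Theorem~1.1]{JO2}.

\begin{theorem}\label{thm:main}
Let $f$ be a continuous selfmap of a topological graph $G$. Every $A\in\C(G)$ satisfies at least one of the following conditions:
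\begin{enumerate}[(i)]
\item\label{asy} $A$ is asymptotically periodic;
\item\label{wan} $A$ is wandering, that is, the sets $f^n(A)$, $n\geq 0$, are pairwise disjoint;
\item\label{circ} $f^k(A)\subset K$ for some $k\geq0$ and some circumferential set $E(K,f)$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in~\cite{JO2}. It attaches a recurrent continuum $D$ to $A$ by the Auslander--Ellis theorem and identifies $D$ by the classification in~\cite{JO1}. It then shows that the iterates of $A$ approach each point of $D$, with a separate argument for each type of $\alpha$-limit set. This relies on Blokh's theory of graph maps~\cite{Blokh} and on~\cite{Forys}.

Here we prove Theorem~\ref{thm:main} without these tools, from compactness, the pigeonhole principle and the elementary topology of graphs. The main step is the next statement, which also controls the period of the limit.

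\begin{theorem}\label{thm:fixed}
For every topological graph $G$ there is an integer $P\geq1$ with the following property. If $f\colon G\to G$ is continuous and $A\in\C(G)$ contains a fixed point of $f$, then the sequence $(f^{Pn}(A))_{n\geq0}$ converges in $\C(G)$.
\end{theorem}

To prove it we do not try to identify the limit. We fix a closed set $F$ and show that $f^{Pn}(A)$ meets $F$ either for finitely many $n$ or for all but finitely many $n$. If this failed, it would fail for finitely many smallest arcs issuing from the fixed point. One of them would cover itself under an iterate of $f$, and for such an arc the assertion is easy.

Several ideas are borrowed. The division into two cases, according to whether the orbit of $A$ contains a periodic point, is Matviichuk's~\cite{Matviichuk}. Self-covering arcs issuing from a fixed point are found by the pigeonhole principle both there and in \cite[Lemma~3.15 and Theorem~4.2]{JO2}. The case without periodic points is essentially known. Lemmas~\ref{lem:absorb} and~\ref{lem:open} are variants of results of Mai, Shi, Yan and Zeng \cite[Lemmas~2.4--2.6]{MSYZ}, and Lemma~\ref{lem:closed} belongs to the structure theory of Blokh~\cite{Blokh} and of Mai and Shao~\cite{Shao}. We give short direct proofs of all three. They use the finite invariant boundary of a basin, as in \cite{Matviichuk,MSYZ}, and the monotone motion of points along an arc, as in~\cite{Matviichuk}. The new part is the argument with hitting times in Lemmas~\ref{lem:walk}--\ref{lem:dichotomy}.

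Section~\ref{sec:prelim} fixes the terminology and records the properties of graphs that we need. Both theorems are proved in Section~\ref{sec:proof}. In Section~\ref{sec:periods} we note that Theorem~\ref{thm:fixed} extends the bound on periods in \cite[Theorem~4.2]{JO2} from trees to graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological graphs}
A \emph{continuum} is a nonempty compact connected metric space. By a \emph{(topological) graph} $G$ we mean a continuum which is the carrier of a finite one-dimensional simplicial complex. We fix such a complex and use the path metric $\rho$ in which all edges have length one. A subcontinuum of $G$ with more than one point is again a graph, called a \emph{subgraph}. Unless stated otherwise, interiors and boundaries are taken in $G$.

\begin{lemma}\label{lem:boundary}
Every connected set $W\subset G$ has finite boundary.
\end{lemma}

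\begin{proof}
If $a,b\notin W$ lie in one edge and the open arc $(a,b)$ of this edge meets $W$, then $W\subset(a,b)$ by connectedness. Hence $W$ meets each edge in at most two intervals.
\end{proof}

For $z\in G$, let $\mathcal L_z$ be the family of all arcs in $G$ having $z$ as an endpoint, including the degenerate arc $\{z\}$. A \emph{chain} is a family of sets linearly ordered by inclusion.

\begin{lemma}\label{lem:arcs}
There is $N\geq1$, depending only on $G$, such that for every $z\in G$:
\begin{enumerate}[(a)]
\item\label{chains} $\mathcal L_z$ is a union of $N$ chains;
\item\label{union} each subcontinuum containing $z$ is a finite union of elements of $\mathcal L_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make $z$ a vertex, which adds at most one edge. An arc starting at $z$ runs through a sequence of distinct edges and covers each of them, except possibly the last. Arcs with the same sequence form a chain, and the number of sequences is bounded in terms of the number of edges. This gives~\eqref{chains}.

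For~\eqref{union}, triangulate a subgraph $B\ni z$ with $z$ as a vertex. Given an edge $e$ of $B$, a shortest edge path in $B$ from $z$ to $e$, followed by $e$, is an element of $\mathcal L_z$. These arcs have union $B$.
\end{proof}

Throughout the paper, $N$ is such a number and
\[P=\lcm\{1,2,\dots,N\}.\]

\subsection{Dynamical systems}
Let $f\colon G\to G$ be continuous. A set $B$ is \emph{invariant} if $f(B)\subset B$. The \emph{orbit} of $B$ is $\mathcal O_f(B)=\bigcup_{n\geq0}f^n(B)$. It is connected whenever $B$ is connected and meets $f(B)$. The set $\omega_f(x)$ of limit points of the trajectory $(f^n(x))_{n\geq0}$ is nonempty and invariant. The maps $f$ and $f^q$, $q\geq1$, have the same periodic points. We will often use the fact that a nonempty finite invariant set contains a periodic point.

\subsection{Circumferential sets}
A \emph{cycle of graphs} is a set $K=D\cup f(D)\cup\dots\cup f^{p-1}(D)$, where $D$ is a subgraph, the $p$ sets are pairwise disjoint, and $f^p(D)=D$. We write $E(K,f)$ for the set of those $x\in K$ such that $\bigcup_{n\geq1}f^n(V)$ is dense in $K$ for every relative neighborhood $V$ of $x$ in $K$. The set $E(K,f)$ is called \emph{circumferential} if it is infinite and $K$ contains no periodic point; see \cite{Snoha,JO2}. By a theorem of Blokh~\cite{Blokh}, an infinite set $E(K,f)$ is automatically a maximal $\omega$-limit set, but our arguments do not use this.

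\subsection{Hyperspaces}
With the Hausdorff metric, the set $\C(G)$ of subcontinua of $G$ is compact and the map $\tilde f(A)=f(A)$ is continuous; see~\cite{Nadler}. A continuum $A$ is \emph{asymptotically periodic} if $\omega_{\tilde f}(A)$ is a periodic orbit of $\tilde f$. This holds as soon as $(f^{k+pn}(A))_{n\geq0}$ converges for some $k\geq0$ and $p\geq1$. Indeed, by continuity the limit $D$ satisfies $f^p(D)=D$ and $\omega_{\tilde f}(A)=\{D,f(D),\dots,f^{p-1}(D)\}$.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $f$ is an arbitrary continuous selfmap of $G$, so each result may also be applied to its iterates.

We begin with Theorem~\ref{thm:fixed}. For the next three lemmas, let $z$ be a fixed point of $f$, let $F\subset G$ be closed, and put $g=f^P$. For a continuum $B\ni z$ define its set of hitting times
\[H(B)=\{n\geq0\colon g^n(B)\cap F\neq\emptyset\}.\]
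We call $H(B)$ \emph{cofinite} if it contains all sufficiently large integers.

A \emph{walk of length $n$} is a sequence $L_0,\dots,L_n$ in $\mathcal L_z$ such that $L_{i+1}\subset f(L_i)$ for $0\leq i<n$. It is \emph{closed} if $n\geq1$ and $L_n=L_0$. Walks have two basic properties.
\begin{itemize}
\item[(W1)] A walk of positive length remains a walk if its first term is enlarged or its last term is shrunk within $\mathcal L_z$.
\item[(W2)] For every continuum $B\ni z$ and every $n\geq0$, the set $f^n(B)$ is the union of the last terms of finitely many walks of length $n$ whose first terms are contained in $B$.
\end{itemize}
The first is clear. The second follows from Lemma~\ref{lem:arcs}\eqref{union} by induction on $n$, since $f(L)$ is a continuum containing $z$ for each $L\in\mathcal L_z$.

The first lemma explains the choice of $P$.

\begin{lemma}\label{lem:walk}
If $L$ is the first term of a closed walk, then $L\subset g^n(L)$ for all large $n$. Consequently, $H(L)$ is empty or cofinite.
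\end{lemma}

\begin{proof}
Let $L=L_0,\dots,L_k=L$ be the walk, and consider the arcs which are minimal under inclusion among its terms. Each chain contains at most one of them, so there are at most $N$. The image of each of them contains the next term of the walk, and hence contains a minimal arc. Therefore $L_i\subset f^d(L_i)$ for some $i$ and some $1\leq d\leq N$. For every $m\geq0$ we obtain
\[f^{k+md}(L)\supset f^{k-i}\bigl(f^{md}(L_i)\bigr)\supset f^{k-i}(L_i)\supset L.\]
Applying $f^{(d-1)k}$ and using $f^k(L)\supset L$, we get $f^{(k+m)d}(L)\supset L$ for every $m\geq0$. As $d$ divides $P$, this proves the first assertion. If now $j\in H(L)$, then $g^{j+n}(L)\supset g^j(L)$ meets $F$ for all large $n$.
\end{proof}

Next we show that a late first hit forces a closed walk.

\begin{lemma}\label{lem:first}
Let $B\ni z$ be a continuum. If $H(B)$ is neither empty nor cofinite, then $\min H(B)<N$.
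\end{lemma}

\begin{proof}
Suppose that $n=\min H(B)\geq N$. By (W2) there is a walk $L_0,\dots,L_{nP}$ with $L_0\subset B$ and $L_{nP}\cap F\neq\emptyset$. The arcs $J_i=L_{iP}$ satisfy
\[J_i\subset g^i(B)\quad\text{and}\quad n-i\in H(J_i)\qquad\text{for }0\leq i\leq n.\]
Since $n\geq N$, there are $i<j$ such that $J_i$ and $J_j$ lie in the same chain.

If $J_j\subset J_i$, then $J_j\subset g^i(B)$, so $i+n-j\in H(B)$. This contradicts the minimality of $n$. If $J_i\subset J_j$, then by (W1) the arc $J_i$ is the first term of a closed walk. By Lemma~\ref{lem:walk}, the nonempty set $H(J_i)$ is cofinite. Hence so is $H(B)\supset i+H(J_i)$, which is again a contradiction.
\end{proof}

The bound in Lemma~\ref{lem:first} does not depend on $B$. This lets us pass to smallest counterexamples in the following proof.

\begin{lemma}\label{lem:dichotomy}
For every continuum $B\ni z$, the set $H(B)$ is finite or cofinite.
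\end{lemma}

\begin{proof}
Call a continuum $B\ni z$ \emph{bad} if $H(B)$ is neither finite nor cofinite. If a bad continuum is a finite union of elements of $\mathcal L_z$, then one of them is bad, because $H(B_1\cup B_2)=H(B_1)\cup H(B_2)$. If $B$ is bad, then so is $g^m(B)$ for each $m\geq0$. Applying Lemma~\ref{lem:first} to $g^m(B)$, we see that every bad continuum meets each of the closed sets
\[F_m=\bigcup_{n=m}^{m+N-1}g^{-n}(F),\qquad m\geq0.\]

Suppose that there is a bad continuum, and hence a bad element of $\mathcal L_z$. For each of the $N$ chains which has a bad element, let $M\in\mathcal L_z$ be the intersection of all its bad elements. By compactness $M$ meets every $F_m$, so $H(M)$ is infinite. As $M$ is contained in a bad arc, $H(M)$ is not cofinite. These intersections thus form a nonempty finite family $\mathcal M$ of bad arcs, and every bad element of $\mathcal L_z$ contains a member of $\mathcal M$.

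Let $M\in\mathcal M$. Since $f^P(M)$ is bad, (W2) gives a walk of length $P$ whose first term is contained in $M$ and whose last term is bad. By (W1), there is a walk of length $P$ from $M$ to a member of $\mathcal M$. As $\mathcal M$ is finite, concatenating such walks gives a closed walk whose first term belongs to $\mathcal M$. This term is bad, contrary to Lemma~\ref{lem:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $z\in A$ be a fixed point. If $(f^{Pn}(A))_{n\geq0}$ does not converge, then by compactness it has limit points $D,D'\in\C(G)$ with $D\not\subset D'$. Let $F$ be a closed ball of positive radius, centered at a point of $D$ and disjoint from $D'$. Continua close to $D$ meet $F$, while those close to $D'$ do not. So $H(A)$ is neither finite nor cofinite, contrary to Lemma~\ref{lem:dichotomy}.
\end{proof}

We turn to orbits without periodic points. Everything here rests on the following absorption property (cf.\ \cite[Lemmas~2.4 and~2.5]{MSYZ}).

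\begin{lemma}\label{lem:absorb}
Let $W\subset U\subset G$ be nonempty connected invariant sets, and assume that $U$ contains no periodic point. If $B\subset U$ is compact, then $f^n(B)\subset W$ for all large $n$.
\end{lemma}

\begin{proof}
Each point of $W$ has an infinite orbit, which must enter $\Int W$ because $\partial W$ is finite. Hence the set
\[\Omega=\bigcup_{n\geq0}f^{-n}(W)=\bigcup_{n\geq0}f^{-n}(\Int W)\]
is open. Note that $f^{-1}(\Omega)=\Omega$. Let $V$ be the component of $\Omega$ containing $W$. Since $G$ is locally connected, $V$ is open and $\partial V=\overline V\setminus\Omega$. The set $f(V)\subset\Omega$ is connected and meets $W$, so $f(V)\subset V$. It follows that $f(\partial V)\subset\overline V\setminus\Omega=\partial V$.

By Lemma~\ref{lem:boundary}, $U\cap\partial V$ is a finite invariant set. It contains no periodic point, so it is empty. As $U$ is connected and meets $V$, we get $U\subset V\subset\Omega$. Thus $B$ is covered by finitely many of the sets $f^{-n}(\Int W)$, and the invariance of $W$ completes the proof.
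\end{proof}

If such an orbit is not closed, the continuum shrinks to a point missing from it (cf.\ \cite[Lemma~2.6]{MSYZ}).

\begin{lemma}\label{lem:open}
Let $A\in\C(G)$. Assume that $U=\mathcal O_f(A)$ is connected, contains no periodic point, and is not closed. Then $(f^{kn}(A))_{n\geq0}$ converges to a singleton for some $k\geq1$.
\end{lemma}

\begin{proof}
The set $Z=\overline U\setminus U\subset\partial U$ is nonempty, finite and disjoint from $A$. Choose $\epsilon>0$ smaller than the distance from $A$ to $Z$, and so small that the closed $\epsilon$-balls about the points $z\in Z$ are disjoint stars whose legs $(z,r]$ contain no vertex and no point of $\partial U$. Each leg is either contained in $U$ or disjoint from it. Call the legs contained in $U$ \emph{tails}. The set
\[Y=\{x\in\overline U\colon\rho(x,Z)\geq\epsilon\}\]
is compact, and $A\subset Y\subset U$.

We claim that some trajectory stays in the union of the tails forever. Otherwise, for each $y\in Y$ there is $n\geq1$ with $\rho(f^n(y),Z)>\epsilon$. This is an open condition on $y$, so by compactness there is $m$ such that every point of $Y$ returns to $Y$ within $m$ steps. Then $U=Y\cup f(Y)\cup\dots\cup f^m(Y)$ is closed, a contradiction.

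Consider such a trajectory. If its successive visits to each tail $(z,r]$ moved monotonically towards $r$, then its $\omega$-limit set would be a finite subset of $U$, and $U$ would contain a periodic point. Hence there are a tail $(z,r]$ and $k\geq1$ for which the set
\[S=\{x\in(z,r]\colon f^k(x)\in(z,x)\}\]
is nonempty. By continuity, $S$ is open in $(z,r]$. It is also closed in $(z,r]$. Indeed, a limit $x\in(z,r]$ of points of $S$ satisfies $f^k(x)\in[z,x]$, where $f^k(x)\neq z$ because $z\notin U$, and $f^k(x)\neq x$ because $x$ is not periodic. Therefore $S=(z,r]$.

It follows that $(z,x)$ is $f^k$-invariant for every $x\in(z,r]$. Lemma~\ref{lem:absorb}, applied to $f^k$, gives $f^{kn}(A)\subset(z,x)$ for all large $n$. Since $x$ may be taken arbitrarily close to $z$, we conclude that $f^{kn}(A)\to\{z\}$.
\end{proof}

If the orbit is closed, it yields a circumferential set (cf.~\cite{Blokh,Shao}).

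\begin{lemma}\label{lem:closed}
Let $U\in\C(G)$ contain no periodic point, and let $f^q(U)\subset U$ for some $q\geq1$. Then $f^k(U)\subset K$ for some $k\geq0$ and some circumferential set $E(K,f)$.
\end{lemma}

\begin{proof}
The set $Q=\bigcap_{n\geq0}f^{qn}(U)$ is a continuum with $f^q(Q)=Q$. By Lemma~\ref{lem:absorb} for $f^q$, some iterate of $U$ is contained in $Q$, and hence in
\[K=Q\cup f(Q)\cup\dots\cup f^{q-1}(Q).\]
Every orbit in $K$ meets $Q\subset U$, so $K$ contains no periodic point. Since $f(K)=K$, the map $f$ permutes the finitely many components of $K$, sending each onto a component. The permutation is cyclic because each component contains some $f^i(Q)$. No component is a singleton, as it would be a periodic point. Thus $K$ is a cycle of graphs.

Take $y\in K$. The invariant set $\omega_f(y)\subset K$ is infinite, so it remains to show that $\omega_f(y)\subset E(K,f)$. Let $x\in\omega_f(y)$ and let $V$ be a relative neighborhood of $x$ in $K$, which we may take connected. The trajectory of $y$ visits $V$ more than once, so $V\cap f^j(V)\neq\emptyset$ for some $j\geq1$. Hence the component $D$ of $K$ containing $V$ satisfies $f^j(D)=D$, and $W=\bigcup_{n\geq1}f^{jn}(V)$ is a connected $f^j$-invariant subset of $D$. Lemma~\ref{lem:absorb}, applied to $f^j$ and $W\subset D$, gives $D=f^{jn}(D)\subset W$ for large $n$. Therefore $\bigcup_{n\geq1}f^n(V)=K$, and $x\in E(K,f)$.
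\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that~\eqref{wan} fails. Then some iterate $B$ of $A$ meets $f^q(B)$ for some $q\geq1$, so $U=\mathcal O_{f^q}(B)$ is connected.

If $U$ contains a periodic point of $f$, say of period $p$, then this point lies in some $f^j(A)$. By Theorem~\ref{thm:fixed} for $f^p$, the sequence $(f^{j+pPn}(A))_{n\geq0}$ converges, so~\eqref{asy} holds.

Now let $U$ contain no periodic point. If $U$ is not closed, then Lemma~\ref{lem:open}, applied to $f^q$ and $B$, gives~\eqref{asy}. If $U$ is closed, then Lemma~\ref{lem:closed} gives~\eqref{circ}.
\end{proof}

\section{Bound on periods}\label{sec:periods}

Since $P$ depends only on $G$, the proof also restricts the periods of $\tilde f$.

\begin{corollary}\label{cor:periods}
Let $f\colon G\to G$ be continuous. If $A\in\C(G)$ is periodic under $\tilde f$ and contains a periodic point of $f$ of period $p$, then the period of $A$ divides $pP$. If $G$ is a tree with set of endpoints $\End(G)$, one may take $P=\lcm\{1,2,\dots,|\End(G)|\}$.
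\end{corollary}

\begin{proof}
The sequence $(f^{pPn}(A))_{n\geq0}$ is periodic, and it converges by Theorem~\ref{thm:fixed} for $f^p$. Hence it is constant. In a tree, every element of $\mathcal L_z$ is an initial subarc of the arc joining $z$ to some endpoint, so Lemma~\ref{lem:arcs} holds with $N=|\End(G)|$.
\end{proof}

For an interval this is Fedorenko's bound $2p$ from~\cite{Fedorenko}, and for a tree with $p=1$ it is \cite[Theorem~4.2]{JO2}. For general graphs it answers the part of \cite[Question~1.3]{JO2} that concerns periods. The other parts of that question, on the Birkhoff center and almost equicontinuity, are not treated here.

\end{document}
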